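\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Residue classes attained by\\ sporadic Ap\'ery-like numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malik and Straub proved Lucas congruences for fifteen sporadic Ap\'ery-like
sequences, and asked which residue classes modulo prime powers these sequences
miss. Our main result is that, for all but $O(x^{1-\delta})$ of the primes
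$p \leq x$, each of them attains every invertible residue class modulo every
power of $p$. This uses a recently announced zero-free half-plane for Hecke
$L$-functions.

Two further results do not depend on that input. For every prime $p$, the
nonzero residues which are attained form a group of index $O((\log p)^{46})$
in $\F_p^{\times}$. For every prime $p \geq 7$, an invertible class modulo
$p^k$ is attained as soon as its reduction modulo $p$ is. The main tool is a
version of Stepanov's method in two variables which loses only a power of
$\log p$.
\end{abstract}

\section{Introduction}

The integers
\begin{equation*}
  A(n) = \sum_{k=0}^n \binom{n}{k}^2 \binom{n+k}{k}^2
\end{equation*}
owe their fame to R.~Ap\'ery's proof \cite{apery} that $\zeta(3)$ is
irrational. They satisfy a three-term recurrence, and searches by D.~Zagier
\cite{zagier}, G.~Almkvist and W.~Zudilin \cite{az}, and S.~Cooper
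\cite{cooper} for integer solutions of similar recurrences led to a list of
fifteen \emph{sporadic sequences}. Extending a theorem of I.~Gessel
\cite{gessel} on $A(n)$, A.~Malik and A.~Straub \cite[Theorem~3.1]{ms} showed
that each sequence $C(n)$ on this list satisfies the \emph{Lucas congruences}
\begin{equation}
  C(pn + r) \equiv C(n)\, C(r) \pmod{p}, \qquad 0 \leq r < p,
  \label{eq:lucas}
\end{equation}
for all primes $p$.

Malik and Straub studied two reasons why such a sequence can miss a residue
class. It may be periodic for a small modulus, as $A(n)$ is modulo $8$, or
there may be a prime, such as $7$ for $A(n)$, which divides none of its terms.
In \cite[Section~7]{ms} they ask which classes modulo prime powers are missed,
and whether anything happens beyond these two phenomena. We answer this
question for the invertible classes and almost all primes.
\begin{quote}
  \emph{There is $\delta > 0$ such that, for all but $O(x^{1-\delta})$ of the
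  primes $p \leq x$, each sporadic sequence attains every invertible residue
  class modulo every power of $p$.}
\end{quote}
This is Corollary~\ref{cor:main}. For such a prime, whether a nonzero class
modulo $p^k$ is attained depends only on its $p$-adic valuation.

The proof has three parts. By \eqref{eq:lucas}, the nonzero values of $C(n)$
modulo $p$ are closed under multiplication, and so form a subgroup $H_p$ of
$\F_p^{\times}$. In Section~\ref{sec:powers} we show that, for $p \geq 7$,
this group determines the invertible classes attained modulo all powers of
$p$. In Sections~\ref{sec:index} and \ref{sec:stepanov}, which contain most of
the work, we prove that
\begin{equation}
  [\F_p^{\times} : H_p] \ll (\log p)^{46} \label{eq:index:i}
\end{equation}
for every prime $p$. In Section~\ref{sec:primes} we show that the index is
almost always $1$. That last step follows the pattern of C.~Hooley's work
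\cite{hooley} on primitive roots. In place of the Riemann hypothesis it uses
the zero-free half-plane for Hecke $L$-functions from the recent preprint
\cite{openai}, which we take as given and use nowhere else.

For the central binomial coefficients, which satisfy a two-term recurrence,
the residue classes attained were studied by D.~Berend and J.~Harmse
\cite{bh} and by M.~Garaev, F.~Luca and I.~Shparlinski \cite{gls-catalan}. For
the Ap\'ery numbers, the latter authors showed that every class modulo a large
prime is a sum of boundedly many terms. E.~Rowland and R.~Yassawi \cite{ry}
gave an algorithm which finds the missing classes for any one prime power.

The difficulty with three terms is that the state $(n, C(n-1)/C(n))$ of the
recurrence ranges over a plane, in which the sequence visits only about $p$ of
the $p^2$ points. This is just too few for the Weil--Deligne bounds to be of
use. Instead, we apply the method of S.~Stepanov \cite{stepanov}, in the form
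developed for multiplicative subgroups by D.~R.~Heath-Brown and S.~Konyagin
\cite{hbk} and, with many conditions on one variable, by I.~Shkredov and
I.~Vyugin \cite{sv}. We show that, if $H_p$ has order $t$, then these states
lie on a curve of degree $\sqrt{t}\,(\log p)^{O(1)}$. On the other hand, the
singularities of the recurrence force such a curve to have degree
$\gg \sqrt{p/\log p}$. The main new ingredient is Lemma~\ref{lem:dim}, which
ensures that the auxiliary polynomial is not zero.

We do not prove that there are only finitely many exceptional primes. This,
and other questions that remain open, are discussed in Section~\ref{sec:open}.

\section{Review of Ap\'ery-like numbers}\label{sec:review}

Each sporadic sequence is the solution, with $C(-1) = 0$ and $C(0) = 1$, of a
recurrence
\begin{equation}
  R(n)\, z_{n+1} = P(n)\, z_n - Q(n)\, z_{n-1}, \label{eq:rec}
\end{equation}
where $R(x) = (x+1)^w$ and
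\begin{align*}
  w &= 2, & P(x) &= ax^2 + ax + b, & Q(x) &= cx^2, \quad \text{or}\\
  w &= 3, & P(x) &= (2x+1)(ax^2 + ax + b), & Q(x) &= x(cx^2 + d).
\end{align*}
The parameters are listed in Table~\ref{tbl:seq}, with the labels used in
\cite{ms}. The Ap\'ery numbers are sequence $(\gamma)$. For later use, the
table also exhibits a term $C(m)$ which is divisible exactly once by some
prime $\geq 11$. Note that this prime does not divide $C(1) = b$.

\begin{table}[h]\centering
  \begin{tabular}{|c|l|l|}
    \hline
    & $(a,b,c)$ or $(a,b,c,d)$ & $C(m)$\\
    \hline
    (a) & $(7,2,-8)$ & $C(4) = 2 \cdot 173$\\
    (b) & $(11,3,-1)$ & $C(2) = 19$\\
    (c) & $(10,3,9)$ & $C(3) = 3 \cdot 31$\\
    (d) & $(12,4,32)$ & $C(5) = 16 \cdot 269$\\
    (f) & $(9,3,27)$ & $C(5) = -27 \cdot 11$\\
    (g) & $(17,6,72)$ & $C(3) = 24 \cdot 13$\\
    \hline
    $(\delta)$ & $(7,3,81,0)$ & $C(4) = -9 \cdot 31$\\
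    $(\eta)$ & $(11,5,125,0)$ & $C(3) = 25 \cdot 11$\\
    $(\alpha)$ & $(10,4,64,0)$ & $C(4) = 28 \cdot 97$\\
    $(\epsilon)$ & $(12,4,16,0)$ & $C(3) = 32 \cdot 17$\\
    $(\zeta)$ & $(9,3,-27,0)$ & $C(3) = 3 \cdot 103$\\
    $(\gamma)$ & $(17,5,1,0)$ & $C(2) = 73$\\
    $s_7$ & $(13,4,-27,3)$ & $C(3) = 40 \cdot 19$\\
    $s_{10}$ & $(6,2,-64,4)$ & $C(3) = 4 \cdot 41$\\
    $s_{18}$ & $(14,6,192,-12)$ & $C(3) = 12 \cdot 47$\\
    \hline
  \end{tabular}
  \caption{\label{tbl:seq}The fifteen sporadic sequences}
\end{table}

From now on, $C(n)$ is one of these sequences. Besides \eqref{eq:lucas}, we
use two known congruences. By \cite{straub},
\begin{equation}
  C(pn) \equiv C(n) \pmod{p^2} \label{eq:super}
\end{equation}
for all primes $p \geq 7$. By \cite[Section~6]{ms}, the three sequences with
$d \neq 0$ satisfy
\begin{equation}
  C(p-1) \equiv 0 \pmod{p}. \label{eq:cooper}
\end{equation}

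We also note that no term $C(n)$ with $n \geq 0$ is zero. For twelve of the
sequences, \cite[Table~4]{ms} lists a prime dividing no term, while $s_7$ and
$s_{10}$ are positive binomial sums \cite[Table~2]{ms}. For $s_{18}$, the
inequality $C(n)/C(n-1) \geq 6(2n-1)/n$ follows by induction, because
\begin{equation*}
  P(n) - \frac{n\, Q(n)}{6(2n-1)} - \frac{6(2n+1) R(n)}{n+1}
  = \frac{2n(4n+1)(n-1)}{2n-1} \geq 0.
\end{equation*}
Finally, \eqref{eq:rec} shows that $\log|C(n)| \ll n$.

\section{Residues modulo prime powers}\label{sec:powers}

Let $\mathcal{V}_p$ be the closure of $\{C(n) : n \geq 0\}$ in $\Z_p$. A class
modulo $p^k$ is attained exactly when it meets $\mathcal{V}_p$.

\begin{theorem}\label{thm:powers}
  Let $p \geq 7$. Then $\mathcal{V}_p$ is stable under multiplication by every
  $p$-adic unit whose reduction lies in $H_p$. In particular, an invertible
  class modulo $p^k$ is attained if and only if its reduction modulo $p$ is.
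  If $H_p = \F_p^{\times}$ and some term is divisible by $p$ exactly once,
  then $\mathcal{V}_p = \Z_p$.
\end{theorem}

\begin{proof}
  Iterating \eqref{eq:rec} gives $C(n+j) = A_j(n) C(n) + B_j(n) C(n-1)$, where
  $A_j, B_j \in \Q(x)$ are regular at $0$. Since $Q(0) = 0$, we have
  $A_j(0) = C(j)$ and $B_j(0) = 0$. Hence, for fixed $j$,
  \begin{equation}
    C(n+j) - C(n)\, C(j) \to 0 \quad \text{as $n \to 0$ in $\Z_p$}.
    \label{eq:limit}
  \end{equation}
  Let $\mathcal{S}$ be the intersection, over all $k$, of the closures of the
  sets $\{C(p^k n) : n \geq 0\}$. By \eqref{eq:limit}, multiplication by an
  element of $\mathcal{S}$ preserves each of these closures, and therefore
  preserves both $\mathcal{V}_p$ and $\mathcal{S}$. By \eqref{eq:super} and
  compactness, each $C(n)$ is congruent modulo $p^2$ to an element of
  $\mathcal{S}$. Thus $\mathcal{S} \cap \Z_p^{\times}$ is a closed subsemigroup
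  of $\Z_p^{\times}$, hence a subgroup, and it maps onto $H_p$.

  It remains to see that this subgroup contains $1 + p\Z_p$. We have
  $p^2 \mid Q(p) C(p-1)$, by \eqref{eq:cooper} when $d \neq 0$. So
  \eqref{eq:rec} and \eqref{eq:super} give
  \begin{equation*}
    C(p+1) \equiv \frac{P(p)}{R(p)}\, C(p) \equiv b\,(b + \kappa p) \pmod{p^2},
  \end{equation*}
  where $\kappa = a - 2b$ if $w = 2$, and $\kappa = a - b$ if $w = 3$. By
  Table~\ref{tbl:seq}, $p \nmid b\kappa$. The subgroup therefore contains an
  element congruent to $C(p+1)/C(1)^2 \equiv 1 + \kappa p/b$ modulo $p^2$, and
  such an element generates $1 + p\Z_p$ topologically.

  For the last claim, $\mathcal{S}$ contains $\Z_p^{\times}$ and an element of
  valuation $1$. Being closed and multiplicatively closed, it is all of $\Z_p$.
\end{proof}

\section{Residues modulo primes}\label{sec:index}

Our goal in this section is the bound \eqref{eq:index:i}.

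\begin{theorem}\label{thm:index}
  For every prime $p$, the index of $H_p$ in $\F_p^{\times}$ is
  $O((\log p)^{46})$. In other words, $C(n)$ attains $\gg p/(\log p)^{46}$
  residue classes modulo $p$.
\end{theorem}

We deduce this from the following general result, which is proved in
Section~\ref{sec:stepanov}. A rational function is called a \emph{unit} at a
point if it is regular and nonzero there.

\begin{theorem}\label{thm:stepanov}
  Let $p$ be a prime and $k \geq \log p$. Let
  $g_1, h_1, \ldots, g_k, h_k \in \F_p(x,y)^{\times}$, and let the degrees of
  all their numerators and denominators add up to at most $L$, an integer.
  Suppose that, for each $i$, there are a point $\xi_i \in \F_p^2$ and local
  coordinates $u, v \in \F_p(x,y)$ at $\xi_i$ such that
  \begin{itemize}
    \item $g_l$ and $h_l$ are units at $\xi_i$ for all $l < i$, and
    \item $g_i/u^{\lambda}$ and $h_i/v^{\mu}$ are units at $\xi_i$ for some
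    $\lambda, \mu \in \{1,2,3\}$.
  \end{itemize}
  Let $t$ be an integer with $1 \leq t \leq p/(768 L^2)$. Then some nonzero
  polynomial of degree $O(L^{9/2} \sqrt{t})$ vanishes at every point of
  $\F_p^2$ at which all $g_i$ and $h_i$ are units with $g_i^t = h_i^t = 1$.
  The implied constant is absolute.
\end{theorem}

For the rest of this section, $p$ is sufficiently large and we work modulo
$p$. Put
\begin{equation*}
  M(x) = \begin{pmatrix} P(x) & -Q(x)\\ R(x) & 0 \end{pmatrix}.
\end{equation*}
The polynomial $Q$ has no nonzero roots, except for simple roots
$\pm\varepsilon$ in the cases $s_7$ (where $\varepsilon = 1/3$) and $s_{10}$,
$s_{18}$ (where $\varepsilon = 1/4$). In the other cases we set
$\varepsilon = 0$. It follows that $M(n)$ is invertible for all integers $n$
with $|n| \leq p/5$ and $n \neq 0, -1$. The product $M(0) M(-1)$ has rank one,
since its lower right entry is $-Q(-1) \neq 0$.

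By a \emph{form} we mean a nonzero $G \in \F_p[x][U,V]$ which is homogeneous
in $U, V$. We write $\deg G$ for its degree in $U, V$ and $\hgt G$ for its
degree in $x$. A form is \emph{primitive} if its coefficients in $\F_p[x]$ are
coprime, and we identify primitive forms that differ by a constant factor.
Define
\begin{equation*}
  (\sigma G)(x; U, V) = G(x+1;\, PU - QV,\, RU),
\end{equation*}
and let $\tau G$ be the primitive part of $\sigma G$. As $\sigma$ extends to
an automorphism of $\F_p(x)[U,V]$, the map $\tau$ is a multiplicative
bijection on primitive forms which preserves the degree. We have
$\hgt \sigma^m G \leq \hgt G + 3m \deg G$. If $z$ satisfies \eqref{eq:rec} at
$n, \ldots, n+m-1$, then
\begin{equation}
  (\sigma^m G)(n; z_n, z_{n-1})
  = G(n+m; z_{n+m}, z_{n+m-1}) \prod_{i=0}^{m-1} R(n+i)^{\deg G}.
  \label{eq:shift}
\end{equation}

We first show that the recurrence has no invariant curves of small degree.

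\begin{lemma}\label{lem:inv}
  Let $G$ be a primitive squarefree form with $s = \deg G \geq 1$ and
  $h = \hgt G$. If $\tau G = G$, then $12(h + 2s) \geq p$.
\end{lemma}

\begin{proof}
  Write $\sigma G = \phi\, G$ with $\phi \in \F_p[x]$. Substituting the
  adjugate of $M$ and using that $G$ is primitive, we see that $\phi$ divides
  $(\det M)^s = (QR)^s$.

  We compare expansions at $x = \infty$. Let $M = x^w (M_0 + M_1/x + \cdots)$
  and $G = x^h (G_0 + G_1/x + \cdots)$. By Table~\ref{tbl:seq}, the eigenvalues
  $\alpha, \beta$ of $M_0$ are distinct and nonzero. In particular
  $\deg\phi = ws$, say $\phi = \phi_0 x^{ws} (1 + e/x + \cdots)$. Since
  \begin{align*}
    \operatorname{tr} M &= (\alpha+\beta)\, x^w \left(1 + \frac{w}{2x} + \cdots\right),\\
    \det M &= \alpha\beta\, x^{2w} \left(1 + \frac{w}{x} + \cdots\right),
  \end{align*}
  both diagonal entries of $M_0^{-1} M_1$ equal $w/2$ in coordinates $X, Y$
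  that diagonalize $M_0$. The leading terms give $G_0 \circ M_0 = \phi_0 G_0$.
  If $X^i Y^{s-i}$ occurs in $G_0$, then $\alpha^i \beta^{s-i} = \phi_0$, so
  that the two neighboring monomials do not occur. Comparing the coefficients
  of $X^i Y^{s-i}$ at the next order, where the contributions of $G_1$ cancel,
  we obtain $h + ws/2 = e$ in $\F_p$.

  Now $-e$ is the sum of the roots of $\phi$. If $\mu$ is the multiplicity of
  the root $-1$, we conclude that
  \begin{equation}
    h + \frac{ws}{2} - \mu - \nu\varepsilon \equiv 0 \pmod{p} \label{eq:fuchs}
  \end{equation}
  for some integer $\nu$ with $|\nu| \leq s$. The left-hand side lies in
  $\frac{1}{12}\Z$ and is at most $h + 2s$, so it suffices to show that it is
  positive.

  Write $G = \sum_i c_i(x) U^{s-i} V^i$. At $x = -1$, the linear forms $U$ and
  $PU - QV$ are independent. Hence $\mu = \min_i (\ord_0 c_i + wi)$. If
  $c_0 \neq 0$, then $\mu \leq h$, and we are done. If $c_0 = 0$, then
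  $c_1 \neq 0$ because $G$ is squarefree, and so $\mu \leq h + w$. In this case
  $G$ is divisible by the three distinct forms $V$, $\tau V = U$ and $\tau U$.
  Thus $s \geq 3$, and the left-hand side of \eqref{eq:fuchs} is at least
  $w/2 - 3\varepsilon > 0$.
\end{proof}

The next proof uses a gap argument familiar from the study of factorials
modulo $p$; see \cite{gls-factorial}.

\begin{lemma}\label{lem:zeros}
  Let $I$ consist of $N$ consecutive integers in $[1, p/5]$ or in
  $[-p/5, -2]$. Let $z$ be a nonzero solution modulo $p$ of the equations
  \eqref{eq:rec} with $n \in I$. Then $z_n = 0$ for $O(N^{2/3})$ values
  $n \in I$.
\end{lemma}

\begin{proof}
  For $1 \leq m \leq N^{1/3}$, the coefficient of $V$ in $\sigma^m U$ is a
  nonzero polynomial. Otherwise $\tau^m U = U$, and for the least such $m$ the
  form $\prod_{j<m} \tau^j U$ contradicts Lemma~\ref{lem:inv}, as
  $24 m^2 < p$. If $z_n = z_{n+m} = 0$, then $z_{n-1} \neq 0$, and by
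  \eqref{eq:shift} $n$ is one of the at most $3m$ roots of this polynomial. So
  $O(N^{2/3})$ of the gaps between consecutive zeros have length at most
  $N^{1/3}$, while at most $N^{2/3}$ gaps are longer.
\end{proof}

\begin{lemma}\label{lem:growth}
  Let $G$ be a primitive squarefree form of degree $s$, with $3 \leq s < p$,
  and let $2 \leq m \leq p/5$. Then
  \begin{equation*}
    (m-1)(s-2) \leq 4\,(\hgt G + \hgt \tau^m G).
  \end{equation*}
\end{lemma}

\begin{proof}
  Since $s < p$, the discriminants of $G$ and $\tau^m G$ are nonzero
  polynomials in $x$. Their degrees are at most $2s \hgt G$ and
  $2s \hgt \tau^m G$. It is therefore enough to prove that, for $1 \leq i < m$,
  \begin{equation}
    \ord_{m-i} \disc G + \ord_{-i} \disc \tau^m G \geq s(s-2)/2.
    \label{eq:disc}
  \end{equation}
  The matrix $M(x+m-1) \cdots M(x)$ has rank one at $x = -i$. Hence its
  adjugate $M^*$ has elementary divisors $1$ and $(x+i)^e$ there, for some
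  $e \geq 1$. Extend the valuation $\ord_{-i}$ to an algebraic closure of
  $\F_p(x)$, and represent the roots of $G(x+m; U, V)$ by vectors
  $\boldsymbol{z}_1, \ldots, \boldsymbol{z}_s$ of valuation $0$. The roots of
  $\tau^m G$ are the vectors $M^* \boldsymbol{z}_j$. Let $e_j \in [0, e]$ be
  their valuations, and rescale them to vectors $\boldsymbol{z}_j'$ of
  valuation $0$.

  Let $d_{jl}$ and $d_{jl}'$ be the valuations of
  $\det(\boldsymbol{z}_j, \boldsymbol{z}_l)$ and
  $\det(\boldsymbol{z}_j', \boldsymbol{z}_l')$. Then
  $d_{jl}' = d_{jl} + e - e_j - e_l$. In bases for which $M^*$ is in Smith
  form, the first coordinate of $\boldsymbol{z}_j$ has valuation at least
  $e_j$, so that $d_{jl} \geq \min(e_j, e_l)$. Consequently,
  \begin{equation*}
    \sum_{j \neq l} (d_{jl} + d_{jl}')
    \geq \sum_{j \neq l} (e - |e_j - e_l|)
    \geq e\, s(s-1) - e\, s^2/2 .
  \end{equation*}
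  The sum on the left is the left-hand side of \eqref{eq:disc}.
\end{proof}

Write $\omega_n = (n; C(n), C(n-1))$. For $1 \leq n \leq p/5$, the vector
$(C(n), C(n-1))$ is nonzero modulo $p$.

\begin{lemma}\label{lem:orbit}
  If a form $G$ with $\deg G \leq D$ and $\hgt G \leq D$ vanishes at
  $\omega_n$ for all $1 \leq n \leq p/6$, then $D^2 \log p \gg p$.
\end{lemma}

\begin{proof}
  We may assume that $1 \leq D \leq \sqrt{p}$. Replace $G$ by the product of
  its distinct primitive irreducible factors. It then vanishes at all but at
  most $D$ of these points, and $s = \deg G \geq 1$. Put
  \begin{equation*}
    G_m = \gcd(G, \tau G, \ldots, \tau^m G), \qquad s_m = \deg G_m .
  \end{equation*}
  Since $G_{m+1} = \gcd(G_m, \tau G_m)$, Lemma~\ref{lem:inv} shows that $s_m$
  decreases strictly until it reaches $0$. Thus $G_s = 1$. Both $G_m$ and
  $\tau^{-m} G_m$ divide $G$, so Lemma~\ref{lem:growth} gives
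  $s_m \leq 2 + 8D/(m-1)$ for $2 \leq m \leq s$. Hence
  $\sum_m s_m \ll D \log p$.

  By \eqref{eq:shift}, for all but $O(D^2)$ of the $n \leq p/6$, the forms
  $G, \sigma G, \ldots, \sigma^s G$ all vanish at $\omega_n$. For such $n$, one
  of the factors $G_{m-1}/G_m$ of $G$, where $1 \leq m \leq s$, vanishes at
  $\omega_n$. So $n$ is a root of the resultant of $G_{m-1}/G_m$ and
  $\sigma^m G$. These two forms are coprime because $G$ is squarefree, and so
  the resultant is not zero. The degrees of these resultants add up to at most
  \begin{equation*}
    \sum_{m=1}^{s} \Bigl( D \hgt(G_{m-1}/G_m) + (s_{m-1} - s_m)(D + 3mD) \Bigr)
    \ll D^2 + D \sum_m s_m ,
  \end{equation*}
  which is $O(D^2 \log p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
  Let $t = |H_p|$ and $k = \lceil \log p \rceil$. Define
  $\rho_j \in \F_p(x,y)$ by $\rho_{-1} = y$, $\rho_0 = 1$ and
  \begin{equation}
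    (x+j+1)^w \rho_{j+1} = P(x+j)\, \rho_j - Q(x+j)\, \rho_{j-1}.
    \label{eq:rho}
  \end{equation}
  Thus $\rho_j = (\sigma^j U)(x;1,y) / (R(x) \cdots R(x+j-1))$.

  Let $z$ be the solution of \eqref{eq:rec}, for $-p/5 \leq n \leq -2$, with
  $z_{-1} = 0$ and $z_{-2} = 1$. Let $Z$ be the set of $m \geq 1$ with
  $z_{-1-m} = 0$. Starting from $j_1 = 1$, choose $j_2, \ldots, j_k$ in turn so
  that $j_i \geq j_{i-1} + 2$ and none of the numbers
  \begin{equation*}
    j_i, \qquad j_i - j_l, \qquad j_i - j_l - 1 \qquad (l < i)
  \end{equation*}
  lies in $Z$. By Lemma~\ref{lem:zeros}, these conditions exclude only
  $O(k N^{2/3})$ out of $N$ consecutive candidates. So we can achieve
  $j_i - j_{i-1} \ll k^3$. Set
  \begin{equation*}
    g_i = 1/\rho_{j_i + 1}, \qquad h_i = \rho_{j_i}.
  \end{equation*}
  The degrees of their numerators and denominators add up to some $L \ll k^5$.

  We verify the hypothesis of Theorem~\ref{thm:stepanov}. For $j = j_i$, take
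  \begin{equation*}
    \xi_i = (-j-1,\; z_{-j-2}/z_{-j-1}), \qquad u = x + j + 1, \qquad v = \rho_j .
  \end{equation*}
  For $0 \leq m \leq j$, the function $\rho_m$ is regular at $\xi_i$ with value
  $z_{m-j-1}/z_{-j-1}$. By the choice of $j_i$, the functions $g_l$ and $h_l$
  with $l < i$ are units at $\xi_i$, and so is $\rho_{j-1}$, whereas $\rho_j$
  vanishes. The affine function $\rho_j(-j-1, y)$ is not identically zero,
  because $M(-2) \cdots M(-j-1)$ is invertible. Hence $u, v$ are local
  coordinates at $\xi_i$. By \eqref{eq:rho} and $Q(-1) \neq 0$, the function
  $g_i/u^w$ is a unit at $\xi_i$, as required.

  If $t > p/(768 L^2)$, there is nothing to prove. Otherwise, let $F(x,y)$ be
  the polynomial provided by Theorem~\ref{thm:stepanov}. Let
  $1 \leq n \leq p/6$, and suppose that $p$ divides none of $C(n)$,
  $C(n+j_i)$, $C(n+j_i+1)$. At the point $(n, C(n-1)/C(n))$ we have
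  $\rho_j = C(n+j)/C(n)$ for $j \leq j_k + 1$. So all $g_i$ and $h_i$ take
  values in $H_p$ there, and $F$ vanishes. It follows that the form
  \begin{equation*}
    U^{1 + \deg F} F(x, V/U) \prod_{i=1}^k (\sigma^{j_i} U)(\sigma^{j_i+1} U)
  \end{equation*}
  vanishes at $\omega_n$ for every $1 \leq n \leq p/6$. Lemma~\ref{lem:orbit}
  now gives $p \ll L^9 t \log p \ll t (\log p)^{46}$.
\end{proof}

\section{Stepanov's method in two variables}\label{sec:stepanov}

In this section we prove Theorem~\ref{thm:stepanov}, whose notation we keep.
Put $E = 256 L^2$, so that $3Et \leq p$. For $0 \leq i \leq k$, let
$\mathcal{M}_i$ be the set of products
\begin{equation*}
  f = \prod_{l \leq i} g_l^{t e_l} h_l^{t e_l'}, \qquad 0 \leq e_l, e_l' < E,
\end{equation*}
and let $\Pi_i$ be the product of the numerators and denominators, in lowest
terms, of the $g_l$ and $h_l$ with $l \leq i$. Write
$\partial^{\beta} = \partial_x^{\beta_1} \partial_y^{\beta_2}$ and
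$|\beta| = \beta_1 + \beta_2$. By induction on $|\beta|$, every
$f \in \mathcal{M}_i$ satisfies
\begin{equation}
  \partial^{\beta} f = f\, \frac{N_{f,\beta}}{\Pi_i^{|\beta|}},
  \qquad N_{f,\beta} \in \F_p[x,y], \quad \deg N_{f,\beta} \leq L |\beta| .
  \label{eq:logder}
\end{equation}

The functions in $\mathcal{M}_k$ have degree at most $ELt$, so they span a
space of dimension $O((ELt)^2)$. The point of the next lemma is that this is
the truth up to a power of $L$. As in the work of K.-O.~St\"ohr and
J.~F.~Voloch \cite{stohr} on curves, we control orders of vanishing by a
Wronskian. In two variables, each use of the Wronskian costs a factor $L$, and
there are about $\log p$ steps. We keep these losses from accumulating by
enlarging the set of leading exponents, at each step, in a direction in which
it is thin.

\begin{lemma}\label{lem:dim}
  The $\F_p$-span of $\mathcal{M}_k$ has dimension at least $(t/E)^2$.
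\end{lemma}

\begin{proof}
  Call a pair $(i, r)$ \emph{good} if the matrix $(\partial^{\beta} f)$,
  indexed by $f \in \mathcal{M}_i$ and $|\beta| \leq 64 L r$, has rank at least
  $r^2$ over $\F_p(x,y)$. In that case the span of $\mathcal{M}_k$ has
  dimension at least $r^2$. The pair $(0, 1)$ is good. We shall prove that
  \begin{equation}
    \text{if $(i-1, r)$ is good and $Er < t$, then $(i, 8Lr)$ is good.}
    \label{eq:step}
  \end{equation}
  Since $(8L)^k \geq p$, this leads to a good pair with $r \geq t/E$, and
  proves the lemma.

  Put $m = 64 L r$, and choose a nonzero minor
  $W = \det(\partial^{\beta_l} f_j)$ of size $r^2$, with
  $f_j \in \mathcal{M}_{i-1}$ and $|\beta_l| \leq m$. The $f_j$ and
  $\Pi_{i-1}$ are units at $\xi_i$. Hence, by \eqref{eq:logder}, $W$ has
  multiplicity at most $L m r^2$ at $\xi_i$.

  Expand functions at $\xi_i$ in $\F_p[[u,v]]$. Order the monomials by total
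  degree and then lexicographically, and call the exponent of the least
  monomial of a series its \emph{leading exponent}. The span of the $f_j$ has a
  basis $\varphi_1, \ldots, \varphi_{r^2}$ with distinct leading exponents
  $\alpha_1, \ldots, \alpha_{r^2}$. Computing $W$ in this basis shows that its
  multiplicity is at least $\sum_j (|\alpha_j| - m)$. Therefore
  $\sum_j |\alpha_j| \leq 2 L m r^2$, and the set $S$ of those $\alpha_j$ with
  $|\alpha_j| \leq 4Lm = Er$ has at least $r^2/2$ elements.

  At most $r$ horizontal lines contain more than $r$ points of $S$. The part of
  $S$ on these lines has at most $r$ points on each vertical line, and the rest
  of $S$ has at most $r$ points on each horizontal line. One of the two parts,
  say $S'$, has at least $r^2/4$ elements. After interchanging $(u, g_i)$ and
  $(v, h_i)$ if necessary, we may assume that $S'$ has at most $r$ points on
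  each horizontal line.

  The functions $\varphi_j g_i^{te}$, with $\alpha_j \in S'$ and
  $0 \leq e < E$, lie in the span of $\mathcal{M}_i$. Their leading exponents
  are $\alpha_j + (\lambda t e, 0)$. As $Er < t$ and $3Et \leq p$, these
  exponents are distinct modulo $p$. They form a set $S''$ of at least
  $E r^2/4 = (8Lr)^2$ points, and we write $\psi_{\alpha}$ for the function
  with leading exponent $\alpha \in S''$. The set $S''$ lies on at most
  $Er + 1$ horizontal lines, with at most $Er$ points on each. By Lagrange
  interpolation, every function $S'' \to \F_p$ is given by a polynomial of
  degree at most $2Er = 64L \cdot 8Lr$. So there is a set $B$ of $|S''|$
  multi-indices, all with $|\beta| \leq 64L \cdot 8Lr$, such that
  $\det(\alpha^{\beta})_{\alpha \in S'', \beta \in B} \neq 0$ in $\F_p$.

  The operator $(u\partial_u)^{\beta_1} (v\partial_v)^{\beta_2}$ multiplies the
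  monomial with exponent $\alpha$ by $\alpha^{\beta}$. Hence, in
  \begin{equation*}
    \det\bigl( (u\partial_u)^{\beta_1} (v\partial_v)^{\beta_2} \psi_{\alpha}
    \bigr)_{\alpha \in S'', \beta \in B},
  \end{equation*}
  the monomial with exponent $\sum_{\alpha \in S''} \alpha$ has a nonzero
  coefficient. These operators are $\F_p(x,y)$-linear combinations of the
  $\partial^{\beta}$ with $|\beta| \leq 64L \cdot 8Lr$. This proves
  \eqref{eq:step}.
\end{proof}

The last step below, which trades multiplicity for degree, is the Frobenius
argument that M.~Hochster and C.~Huneke \cite{hh} use to compare symbolic and
ordinary powers of ideals.

\begin{proof}[Proof of Theorem~\ref{thm:stepanov}]
  Let $\Omega$ be the set of points in question, and put
  $m = \lfloor \sqrt{t/(2EL)} \rfloor$. If $m = 0$, then $t \ll L^3$, and the
  numerator of $g_1^t - 1$ has the required properties. So let $m \geq 1$.

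  By Lemma~\ref{lem:dim}, there are more than $m^4 L^2$ linearly independent
  functions $f \in \mathcal{M}_k$. Consider a combination $F = \sum_f c_f f$ of
  them, and require that
  \begin{equation*}
    \sum_f c_f N_{f,\beta} = 0 \quad \text{for all $|\beta| < m$}.
  \end{equation*}
  These are at most $m^2$ polynomial identities, each amounting to at most
  $(mL)^2$ linear equations. So there is a solution with $F \neq 0$. At a point
  of $\Omega$, every $f$ equals $1$ and $\Pi_k \neq 0$. By \eqref{eq:logder},
  all derivatives of $F$ of order less than $m$ vanish there. Since $m < p$,
  this means that $F$ has multiplicity at least $m$. After clearing
  denominators, we may assume that $F$ is a nonzero polynomial of degree at
  most $ELt$, with multiplicity at least $m$ at every point of $\Omega$.

  Let $s = \lceil 2p/m \rceil$, and write
  \begin{equation*}
    F^s = \sum_{0 \leq i, j < p} x^i y^j F_{ij}(x^p, y^p).
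  \end{equation*}
  At $(x_0, y_0) \in \Omega$, the polynomial $F^s$ has multiplicity at least
  $2p$. It therefore lies in the ideal generated by $(x - x_0)^p = x^p - x_0$
  and $(y - y_0)^p = y^p - y_0$, so that $F_{ij}(x_0, y_0) = 0$ for all $i, j$.
  Some $F_{ij}$ is nonzero, and its degree is at most
  $sELt/p \leq 3ELt/m \ll L^{9/2} \sqrt{t}$.
\end{proof}

\section{Primes with missing residue classes}\label{sec:primes}

Fix a number $\theta$, with $1/2 \leq \theta < 1$, which has the following
property.
\begin{quote}
  For every cyclotomic field containing the twelfth roots of unity, no Hecke
  $L$-function of a character of finite order has a zero with
  $\operatorname{Re} s > \theta$.
\end{quote}
The zero-free theorem of \cite[Section~1]{openai} states that
$\theta = 1 - 10^{-6}$ has this property. The Riemann hypothesis for these
functions, a proof of which is announced in \cite[Corollary~21.9]{erh}, allows
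$\theta = 1/2$ and gives the exponent $15/16$ below. Implied constants in this
section may depend on $\theta$.

\begin{theorem}\label{thm:primes}
  The number of primes $p \leq x$ with $H_p \neq \F_p^{\times}$ is
  $O(x^{1 - (1-\theta)/8})$.
\end{theorem}

Together with Theorem~\ref{thm:powers}, this yields our main result.

\begin{corollary}\label{cor:main}
  For all but $O(x^{1 - (1-\theta)/8})$ of the primes $p \leq x$, each sporadic
  sequence attains every invertible residue class modulo every power of $p$.
  For these primes, a nonzero class modulo $p^k$ is attained if and only if
  some term of the sequence has the same $p$-adic valuation.
\end{corollary}

We begin by recording the form of Chebotarev's theorem that we need. Let
$\ell$ be a prime, let $a_1, \ldots, a_g$ be nonzero integers, where
$g \geq 0$, and put
\begin{equation*}
  K = \Q(\mu_{\ell}, a_1^{1/\ell}, \ldots, a_g^{1/\ell}), \qquad
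  \Lambda = (g+1) \log\ell + \sum_i \log|a_i| .
\end{equation*}
The field $K(\mu_{12})$ is abelian over both $\Q(\mu_{12}, \mu_{\ell})$ and
$K$. Factoring its zeta function in these two ways shows that $\zeta_K$ has no
zeros with $\operatorname{Re} s > \theta$. Moreover,
$\log|\disc K| \leq [K:\Q]\, \Lambda$. The explicit formula of J.~Lagarias and
A.~Odlyzko \cite{lo} for $\zeta_K$, truncated at height $x$, then gives
\begin{equation}
  \sum_{\substack{p \leq x\\ \text{$p$ splits completely in $K$}}} \log p
  = \frac{x}{[K:\Q]} + O\bigl(\Lambda\, x^{\theta} (\log x)^2\bigr),
  \label{eq:cheb}
\end{equation}
uniformly in $K$. A prime $p \nmid \ell a_1 \cdots a_g$ splits completely in
$K$ exactly when $p \equiv 1 \pmod{\ell}$ and each $a_i$ is an $\ell$th power
modulo $p$.

To apply \eqref{eq:cheb}, we need many terms $C(n)$ that are independent
modulo $\ell$th powers. We obtain them by playing the Lucas congruences for
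two different primes against each other. Let
$T = 2520 = \operatorname{lcm}(1, \ldots, 10)$ and
\begin{equation*}
  \gamma_r = \frac{C(r+T)}{C(r)\, C(T)} .
\end{equation*}

\begin{lemma}\label{lem:gamma}
  There is $r_0$ such that, for every prime $\ell$, some $\gamma_r$ with
  $r \leq r_0$ is not an $\ell$th power in $\Q$.
\end{lemma}

\begin{proof}
  Fix $\ell$, and suppose that all $\gamma_r$ are $\ell$th powers. Then the
  class of $C(r)$ modulo $\ell$th powers has period $\ell T$. Take $m$ from
  Table~\ref{tbl:seq}, and let $q \equiv 1 \pmod{\ell T}$ be a large prime. For
  $r < m$, the quotient $C(q+r)/C(r+1)$ is an $\ell$th power, and
  $C(q+r) \equiv C(1) C(r) \not\equiv 0 \pmod{q}$. Taking the product over $r$,
  we find that $\rho = C(m)/C(1)^m$ is an $\ell$th power modulo $q$. As this
  holds for all such $q$, Chebotarev's theorem implies that
  $\rho^{1/\ell} \in \Q(\mu_{\ell T})$. But $\rho$ has valuation $1$ at a prime
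  $\geq 11$. So $\Q(\rho^{1/\ell})$ is not normal if $\ell$ is odd, and is
  ramified at a prime not dividing $2T$ if $\ell = 2$. This is a contradiction.

  Thus a suitable $r$ exists for each $\ell$. The case $\ell = 3$ provides a
  $\gamma_r \neq \pm 1$, which serves for all but finitely many $\ell$.
\end{proof}

\begin{lemma}\label{lem:rank}
  Let $Y$ be large, and let $\ell \leq (\log Y)^{47}$ be a prime. The subgroup
  $\Gamma$ of $\Q^{\times}/(\Q^{\times})^{\ell}$ generated by the $C(n)$ with
  $n \leq Y^2$ has order $\gg Y^{1/3}/(\ell \log Y)$.
\end{lemma}

\begin{proof}
  Take $\gamma = \gamma_r$ from Lemma~\ref{lem:gamma}. Let $\mathcal{Q}$ be the
  set of primes $q \equiv 1 \pmod{\ell}$ in $(Y, 2Y]$ modulo which $\gamma$ is
  not an $\ell$th power. Applying \eqref{eq:cheb} to $\Q(\mu_{\ell})$ and
  $\Q(\mu_{\ell}, \gamma^{1/\ell})$, with $\Lambda \ll \ell$, we get
  $|\mathcal{Q}| \gg Y/(\ell \log Y)$. For $q \in \mathcal{Q}$, define a
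  homomorphism $\chi_q : \Gamma \to \Z/\ell\Z$ by removing the power of $q$,
  reducing modulo $q$, and applying a surjection
  $\F_q^{\times} \to \Z/\ell\Z$. Then $\chi_q(\gamma) \neq 0$. It suffices to
  show that each homomorphism $\chi$ equals $\chi_q$ for only $O(Y^{2/3})$
  primes $q \in \mathcal{Q}$.

  Suppose that $\chi_q = \chi_{q'} = \chi$ with $q \neq q'$. Choose
  $e \equiv 1 \pmod{q}$ with $e \equiv 0 \pmod{q'}$. By Dirichlet's
  approximation theorem, there are $1 \leq h \leq 10$ and
  $0 \leq n_0 \leq qq'/11$ with $he \equiv \pm n_0 \pmod{qq'}$. Take $n = n_0$
  for the upper sign. For the lower sign, take $n = n_0 + h$ and interchange
  $q$ and $q'$. In both cases,
  \begin{equation}
    n = qj + h = q'j' \quad \text{with $0 \leq j, j' \leq Y/5$}. \label{eq:pair}
  \end{equation}

  We claim that $q \mid C(j)$ or $q' \mid C(j')$. Suppose not, and write
  $f(i) = \chi(C(i))$. The congruences \eqref{eq:lucas} modulo $q$ and modulo
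  $q'$ give
  \begin{equation*}
    f(j) + f(h+i) = f(n+i) = f(j') + f(i), \qquad 0 \leq i \leq r_0 + T .
  \end{equation*}
  Since $f(0) = 0$, it follows that $f(h+i) = f(h) + f(i)$ in this range. As
  $h$ divides $T$, we obtain $f(r+T) = f(r) + f(T)$. This contradicts
  $\chi(\gamma) \neq 0$, and proves the claim.

  For a given $q$, Lemma~\ref{lem:zeros} leaves $O(Y^{2/3})$ pairs $(j, h)$
  with $q \mid C(j)$. Each of them determines at most one $q'$, because
  $0 < qj + h \leq Y^2$. In the same way, a given $q'$ occurs in $O(Y^{2/3})$
  relations \eqref{eq:pair} with $q' \mid C(j')$. Hence, if $\chi$ arises from
  $s$ primes, then $\binom{s}{2} \ll s\, Y^{2/3}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
  Let $x$ be large, and put $Y = x^{3(1-\theta)/7}$. If $p \leq x$ and
  $H_p \neq \F_p^{\times}$, then, by Theorem~\ref{thm:index}, the index of
  $H_p$ has a prime factor $\ell \leq (\log Y)^{47}$. For this $\ell$, we have
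  $p \equiv 1 \pmod{\ell}$, and every $C(n)$ is an $\ell$th power modulo $p$.

  Fix $\ell$. By Lemma~\ref{lem:rank}, we can choose $g \ll \log Y$ terms
  $a_1, \ldots, a_g$ among the $C(n)$ with $n \leq Y^2$ which are independent
  modulo $\ell$th powers, and such that $\ell^g \gg Y^{1/3}/(\ell \log Y)$.
  They remain independent in $\Q(\mu_{\ell})$, whose degree is prime to $\ell$.
  So the corresponding field $K$ has degree $(\ell - 1)\ell^g$, and
  $\Lambda \ll Y^2 \log Y$. Each prime $p$ as above either is one of the
  $O(\Lambda)$ prime factors of $a_1 \cdots a_g$, or splits completely in $K$.
  Summing \eqref{eq:cheb} over $\ell$, we find that the number of these primes
  is at most
  \begin{equation*}
    \bigl( x Y^{-1/3} + x^{\theta} Y^2 \bigr) (\log x)^{O(1)}
    = x^{1 - (1-\theta)/7} (\log x)^{O(1)} . \qedhere
  \end{equation*}
\end{proof}

\section{Conclusion and open questions}\label{sec:open}

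For almost all primes $p$, we have seen that valuations are the only
obstruction to attaining a nonzero class modulo a power of $p$. It is natural
to expect that $H_p = \F_p^{\times}$ for every sufficiently large $p$. Our
method falls short of this by a power of $\log p$. In particular, it cannot
rule out that all $C(n)$ are squares modulo an individual large prime. By
Lemma~\ref{lem:orbit}, one would want a version of Theorem~\ref{thm:stepanov}
for $t = (p-1)/2$ with degree $o(\sqrt{p/\log p})$. A square-root barrier of a
similar kind has recently been passed for cliques in Paley graphs
\cite{paley}, and it would be interesting to know whether those ideas apply
here.

The classes divisible by $p$ raise a different problem. Let $p \geq 7$ and
$H_p = \F_p^{\times}$. By Theorem~\ref{thm:powers}, the closure
$\mathcal{V}_p$ is $\Z_p^{\times}$ if $p$ divides no term, and is $\Z_p$ if $p$
divides some term exactly once. How often does neither happen? We have no
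bound for the number of such primes. Nor do our results bear on the conjecture
of Malik and Straub \cite[Section~6]{ms} that a proportion $e^{-1/2}$ of the
primes divide no Ap\'ery number.

\end{document}
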